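\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}

\title{Sharper Inequalities between the Generalized\\ Packing and Covering Radii of Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized Hamming weights $d_t$ and the generalized covering radii $R_t$ of a linear code extend its minimum distance and its covering radius. The generalized packing--covering conjecture, $d_t\le 2R_t+2$, was recently settled by a computer-assisted proof.

We strengthen this inequality in two ways. We first prove that $d_t\le 2R_t+1$ for all linear codes and all orders. The constant $1$ is best possible, and the proof needs no computer search. We then show that the factor $2$ is not optimal at high orders, by proving that $d_t\le t+(\gamma+4/\sqrt t)R_t$, where $\gamma=1.2984\ldots$.
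\end{abstract}

\section{Introduction}

Let $\F_q$ be the field with $q$ elements, and let $\cC\subseteq\F_q^n$ be an $[n,k]_q$ linear code, with redundancy $r=n-k$. The support $\supp(X)$ of a matrix $X$ is the set of indices of its non-zero columns, and its weight is $\wt(X)=|\supp(X)|$. Write $\cC^t$ for the set of $t\times n$ matrices whose rows lie in $\cC$. The $t$-th generalized Hamming weight, due to Wei~\cite{Wei}, and the $t$-th generalized covering radius, due to Elimelech, Firer and Schwartz~\cite{EFS}, are
\[
d_t(\cC)=\min_{\substack{C\in\cC^t\\ \rank C=t}}\wt(C),
\qquad
R_t(\cC)=\max_{X\in\F_q^{t\times n}}\ \min_{C\in\cC^t}\wt(X-C).
\]

For $t=1$ these are the minimum distance and the covering radius, and it is classical that $d_1(\cC)\le 2R_1(\cC)+1$ (see~\cite{CHLL}). It was conjectured in~\cite{EFS} that the generalized packing radius $\lfloor (d_t(\cC)-1)/2\rfloor$ never exceeds $R_t(\cC)$. Equivalently,
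\begin{equation}\label{eq:conj}
d_t(\cC)\le 2R_t(\cC)+2\qquad\text{for } 1\le t\le\min\{k,r\}.
\end{equation}

Yu and Schwartz~\cite{YS} proved~\eqref{eq:conj} for $t=2$, for rates up to $3/5$, and for all long enough codes whose rate is bounded away from $1$. Essayag and Zabokritskiy~\cite{EZ} proved it for $r\le14$. Alfarano, Marino, Neri and Trombetti~\cite{AMNT} then proved it in full, using a computer to exclude a finite set of parameters. The stronger bound $2R_t(\cC)+1$ is known when $R_t(\cC)=t$~\cite{YS} and when $q\ge R_t(\cC)$~\cite{EZ}.

We improve~\eqref{eq:conj} in both of its constants. Theorem~\ref{th:main} shows that the classical inequality holds unchanged at every order and over every field:
\[
d_t(\cC)\le 2R_t(\cC)+1 .
\]
Equality occurs for $t=1,2,3$, and for every $t$ there are codes with $d_t=2R_t$. The proof does not use~\eqref{eq:conj}. Its small cases reduce to two short tables and a few single evaluations, all of which are displayed. Theorem~\ref{th:slope} lowers the leading factor:
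\[
d_t(\cC)\le t+\Bigl(\gamma+\frac4{\sqrt t}\Bigr)R_t(\cC),
\qquad
\gamma=\max_{u>0}\Bigl(1+\frac1u\Bigr)(1-\e^{-u})=1.2984\ldots .
\]
Thus, as $t$ grows, $R_t\ge(0.77-o(1))(d_t-t)$, whereas~\eqref{eq:conj} gives about $d_t/2$. We do not claim that $\gamma$ is optimal.

As in~\cite{YS,EZ,AMNT}, we compare a lower bound on the length, which comes from covering, with upper bounds, which come from a large $d_t$. Building a subcode in rounds, with puncturing between rounds, is the method of~\cite{AMNT}. Our main new tool is Lemma~\ref{lem:ball}, which replaces the factor $q^{j-1}$ in the Hamming-type bound of~\cite[Lemma~13]{YS} by $jq/2$. Other borrowed ideas are credited where they are used.

Section~\ref{sec:prelim} collects notation and known results, and Section~\ref{sec:t2} treats $t=2$. Section~\ref{sec:length} bounds the length of a possible counterexample, and Section~\ref{sec:t3} uses these bounds to prove Theorem~\ref{th:main}. Section~\ref{sec:asym} proves Theorem~\ref{th:slope}.

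\section{Preliminaries}\label{sec:prelim}

Fix an $r\times n$ parity-check matrix of $\cC$, and identify coordinates with its columns. For a set $S$ of coordinates, $\langle S\rangle$ is the span of these columns. The nullity $|S|-\dim\langle S\rangle$ is the dimension of the subcode supported in $S$. Hence $d_j(\cC)$ is the least size of a set of nullity at least $j$, where $d_0(\cC)=0$. The generalized Singleton bound~\cite{Wei} states that
\begin{equation}\label{eq:singleton}
d_j(\cC)\le r+j\qquad\text{for } 1\le j\le k .
\end{equation}

For $t\le r$, the radius $R_t(\cC)$ is the least $R$ such that every $t$-dimensional subspace of $\F_q^r$ lies in the span of at most $R$ columns~\cite{EFS}. In particular $R_t(\cC)\ge t$. Put
\[
Q=q^t,\qquad \cV_q(n,\ell)=\sum_{h=0}^{\ell}\binom nh(q-1)^h .
\]
The ball-covering bound~\cite{EFS} says that $R=R_t(\cC)$ satisfies
\begin{equation}\label{eq:cover}
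\cV_Q(n,R)\ge Q^r .
\end{equation}

We need two known lemmas.

\begin{lemma}[{\cite[Lemma 6]{YS}}]\label{lem:Rt}
If $1\le t\le\min\{k,r\}$ and $R_t(\cC)=t$, then $d_t(\cC)\le 2t+1$.
\end{lemma}

\begin{lemma}[{\cite[Section 3.3]{AMNT}}]\label{lem:punct}
Let $0\le j\le k$ and $d_j(\cC)\le b\le r+j$. Then there is a code $\cC'$ of length $n-b$, dimension $k-j$ and redundancy $r-b+j$, such that $d_{j+i}(\cC)\le b+d_i(\cC')$ for $0\le i\le k-j$.
\end{lemma}

\begin{proof}
A smallest set of nullity at least $j$ has nullity exactly $j$. Enlarge it to size $b$, each time adding a column outside the current span. This is possible since $b-j\le r$. Puncture the resulting set. The puncturing map has a $j$-dimensional kernel, so every $i$-dimensional subcode of the image lifts to a $(j+i)$-dimensional subcode of $\cC$.
\end{proof}

Finally, we shall use
\begin{equation}\label{eq:stirling}
R!^{1/R}\ge (R+2)/\e\qquad\text{for } R\ge4 .
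\end{equation}
For $R\ge9$ this follows from $R!\ge\sqrt{2\pi R}\,(R/\e)^R\ge\e^2(R/\e)^R$. For $R=4,\dots,8$, the left-hand side exceeds $2.21$, $2.60$, $2.99$, $3.38$, $3.76$, respectively.

\section{Order $t=2$}\label{sec:t2}

The first half of the next proof is the splitting argument of~\cite[Theorem~5]{YS}. We observe that it falls short of $2R_2+1$ for only one type of subcode, which we treat with a different matrix.

\begin{theorem}\label{th:t2}
If $\min\{k,r\}\ge2$, then $d_2(\cC)\le2R_2(\cC)+1$.
\end{theorem}

\begin{proof}
Write $R=R_2(\cC)\ge2$ and $d=d_2(\cC)$, and suppose $d\ge2R+2$. Take $C\in\cC^2$ of rank $2$ and weight $d$. List its non-zero columns so that proportional ones are consecutive, and assign them alternately to two sets $A$ and $B$. Then $|A|,|B|\ge R+1$. Let $X$ equal $C$ on $A$ and vanish elsewhere, and choose $Y\in\cC^2$ so that $E=X-Y$ has weight at most $R$.

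We have $\wt(Y)\le|A|+R<d$ and $\wt(C-Y)\le|B|+R<d$. So there are non-zero row vectors $a,b$ with $aY=0$ and $b(C-Y)=0$. They are independent because $\rank C=2$. Let $p_a$ and $p_b$ count the non-zero columns of $C$ annihilated by $a$ and by $b$, so that $p_a+p_b\le d$. From $aE=aX$ and $bE=b(X-C)$ we get
\[
R\ge d-\lceil p_a/2\rceil-\lceil p_b/2\rceil\ge d/2-1\ge R .
\]
Hence $d=2R+2=p_a+p_b$, and $p_a,p_b$ are odd. Thus $\cC$ has words $c_1,c_2$ with disjoint supports of sizes $2s_1+1$ and $2s_2+1$, where $s_1+s_2=R$. We may assume $s_1\ge1$.

Choose $A_i\subseteq\supp(c_i)$ of size $s_i$, and $h\in\supp(c_1)\setminus A_1$. Redefine $X$ so that its $i$-th row equals $c_i$ on $A_i$, its second row has a $1$ at $h$, and all other entries are zero. Choose $Y$ and $E$ as before. Then $\wt(Y)\le2R+1$, so $aE=aX$ for some $a=(a_1,a_2)\ne0$.

\textbf{Case 1:} $a_1\ne0$. Then $A_1\subseteq\supp(E)$. So $c_1$ and the rows of $Y$ have joint support of size at most $(2s_1+1)+s_2+(R-s_1)<d$, and the rows of $Y$ are multiples of $c_1$. On $\supp(c_1)$, the columns of $X$ divided by the entries of $c_1$ take three distinct values, with multiplicities $s_1,s_1,1$. Hence $E$ has at least $s_1+1$ non-zero columns there, and $s_2$ more on $A_2$.

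\textbf{Case 2:} $a_1=0$. Then $A_2\cup\{h\}\subseteq\supp(E)$. So $c_2$ and the rows of $Y$ have joint support of size at most $(2s_2+1)+(s_1+1)+(R-s_2-1)<d$. The rows of $Y$ are therefore multiples of $c_2$, and $A_1\subseteq\supp(E)$ as well.

In both cases $\wt(E)\ge R+1$, a contradiction.
\end{proof}

\section{Bounds by Length}\label{sec:length}

This section prepares the proof for higher orders. Lemma~\ref{lem:ball} is a general bound for codes with a large generalized weight. Lemmas~\ref{lem:lower} and~\ref{lem:upper} then bound the length of a counterexample from below and from above.

\begin{lemma}\label{lem:ball}
Let $1\le j\le k$ and $\ell\ge1$, and suppose $d_j(\cC)>(j+1)\ell$.
\begin{enumerate}
\item[(a)] If $\ell=1$, then $n\le j(q^r-1)/(q-1)$.
\item[(b)] If $n\ge(j+2)\ell$, then $\cV_q(n,\ell)\le\frac j2\,q^{r+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=1$. Then $r\ge2$ by~\eqref{eq:singleton}, and each one-dimensional subspace of $\F_q^r$ contains at most $j$ columns. This gives (a), and with it (b) for $\ell=1$. For $\ell\ge2$ we use induction on $j$.

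\textbf{Case 1:} $d_i(\cC)\le i\ell$ for some $1\le i\le j$. Then $i<j$, and~\eqref{eq:singleton} gives $r>j(\ell-1)$. Lemma~\ref{lem:punct} with $b=i\ell$ yields a code of length $n-i\ell$ and redundancy $r-i(\ell-1)$ with $d_{j-i}>(j-i+1)\ell$. By induction,
\[
\cV_q(n-i\ell,\ell)\le\tfrac j2\,q^{r+1-i(\ell-1)} .
\]
For $m\ge3\ell$ and $h\le\ell$ we have $\binom{m+\ell}h/\binom mh\le(1+\frac{\ell}{2\ell+1})^\ell\le2^{\ell-1}$. Applying this $i$ times gives $\cV_q(n,\ell)\le q^{i(\ell-1)}\cV_q(n-i\ell,\ell)$, and the claim follows.

\textbf{Case 2:} $d_i(\cC)>i\ell$ for all $1\le i\le j$. Let $F$ be the set of vectors of weight at most $\ell$ in one coset of $\cC$. It suffices to show that $|F|\le jq/2$. The differences of $j+1$ affinely independent members of $F$ would give $d_j(\cC)\le(j+1)\ell$. So a maximal affinely independent subset $F_0$ of $F$ has at most $j$ members.

Consider a minimal affinely dependent subset of $F$, with $i+2$ members, so that $1\le i<j$. Its differences span an $i$-dimensional subcode. All coefficients of the dependence are non-zero, so every coordinate of the joint support is non-zero in at least two members. Hence $i\ell<d_i(\cC)\le(i+2)\ell/2$, which forces $i=1$.

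It follows that each member of $F\setminus F_0$ lies on a line through two members of $F_0$. Two distinct lines arising in this way cannot share a member of $F_0$. Otherwise, two further points of $F$ on each line would form a minimal dependent set of size four. So these lines use disjoint pairs from $F_0$. Each has $q$ points, and therefore $|F|\le|F_0|q/2$.
\end{proof}

Let $t\ge3$ and $R\ge t+1$ be integers. We call a code of dimension $k\ge t$ a \emph{$(t,R)$-violator} if it satisfies~\eqref{eq:cover} and $d_t(\cC)\ge2R+2$. We do not require $R=R_t(\cC)$, and this will allow an induction on $R$. For a violator, define
\[
N=n-2R-1,\qquad y=r-2R,\qquad c=y+t-1,
\]
\[
w=n+1-\tfrac R2=N+\tfrac32R+2,\qquad P=q+q^2+\dots+q^c,\qquad M=\lfloor N/P\rfloor .
\]
Here $c\ge1$ by~\eqref{eq:singleton}, and $N\ge c$ because $k\ge t$.

\begin{lemma}\label{lem:lower}
A $(t,R)$-violator satisfies $w\ge\frac Q{Q-1}\,R!^{1/R}\,q^{t+ty/R}$.
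\end{lemma}

\begin{proof}
Since $n>2R$ and $Q\ge8$,
\[
\frac{\cV_Q(n,R)}{(Q-1)^R}\le\binom nR+\frac1{Q-2}\binom n{R-1}\le\binom nR\Bigl(1+\frac R{2n}\Bigr)\le\frac1{R!}\prod_{h=0}^{R-1}\Bigl(n+\frac12-h\Bigr).
\]
By the AM--GM inequality the last product is at most $w^R$. Now apply~\eqref{eq:cover} with $r=2R+y$.
\end{proof}

\begin{lemma}\label{lem:upper}
The following hold for a $(t,R)$-violator.
\begin{enumerate}
\item[(a)] For $1\le i\le M$, every $q$-ary code of length $N+i+1$ and redundancy $c+1$ has $d_i\le i+1$. Moreover, $M<t$.
\item[(b)] If $1\le\ell\le N$ and $(t+1)\ell\le2R+1$, then $\cV_q(N+(t+1)\ell,\ell)\le\frac t2\,q^{y+(t+1)\ell}$.
\item[(c)] For $1\le i\le M$, we have $\cV_q(N+2t+3-i,2)\le\frac{t-i}2\,q^{y+2t+3-i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\le b\le2R+1$, puncture $2R+1-b$ independent columns, using Lemma~\ref{lem:punct} with $j=0$. This gives a code $\cC_b$ of length $N+b$ and redundancy $y+b-1$, with $d_t(\cC_b)>b$.

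(a) The code has dimension $N+i-c\ge i$. If $d_i>i+1$, then Lemma~\ref{lem:ball}(a) gives $N+i+1\le i(P+1)$, contrary to $i\le M$. If $M\ge t$, the case $i=t$ would apply to $\cC_{t+1}$, which is impossible.

(b) Apply Lemma~\ref{lem:ball}(b) to $\cC_{(t+1)\ell}$ with $j=t$.

(c) Let $b=2t+3-i$, and suppose $d_{t-i}(\cC_b)\le2(t-i+1)$. Lemma~\ref{lem:punct} removes $2(t-i+1)$ coordinates and leaves a code as in (a). Then $d_t(\cC_b)\le2(t-i+1)+i+1=b$, which is false. Hence Lemma~\ref{lem:ball}(b) applies to $\cC_b$ with $j=t-i$ and $\ell=2$.
\end{proof}

\section{Orders $t\ge3$}\label{sec:t3}

We proceed according to the gap $R-t$. Lemma~\ref{lem:small} excludes gap $2$ and restricts gap $1$. Lemma~\ref{lem:large} excludes all larger gaps by induction. Lemma~\ref{lem:one} then finishes gap $1$, using the covering property itself and not only~\eqref{eq:cover}. Throughout, $\kappa=2^t/(2^t-1)\le8/7$.

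\begin{lemma}\label{lem:small}
If a $(t,R)$-violator has $R\le t+2$, then $R=t+1$ and $M+1>(t+1)/3$.
\end{lemma}

\begin{proof}
Put $g=R-t$. Suppose to the contrary that $g=2$, or that $g=1$ and $M+1\le(t+1)/3$. Let $\sigma=\kappa(Q-1)/Q$. Then $\sigma=1$ for $q=2$, and $1\le\sigma\le8/7$ for $q\ge3$. Checking these two cases separately gives
\begin{equation}\label{eq:sigma}
\sigma(P+2)\le q^{c+1},\qquad \cV_q(m,2)\ge(\sigma qm)^2/8\quad\text{for } m\ge4 .
\end{equation}
Lemma~\ref{lem:lower} and the definition of $M$ give, for every real $\mu\ge M+1$,
\begin{equation}\label{eq:two}
\sigma w\ge\kappa R!^{1/R}q^{t+ty/R},\qquad w\le\mu(P+2)+\tfrac32R+1-2\mu .
\end{equation}

\textbf{Case 1:} $y\le0$. Put $v=-y$, so that $t=c+1+v$ and $t+ty/R=c+1+vg/R$. By~\eqref{eq:stirling}, \eqref{eq:sigma}, \eqref{eq:two} and $P+2\ge2^{c+1}$,
\begin{equation}\label{eq:mu}
\kappa\,\frac{R+2}{\e}\,2^{vg/R}\le\mu+\frac{\max\{0,\frac32R+1-2\mu\}}{2^{c+1}} .
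\end{equation}

If $g=1$, take $\mu=(t+1)/3$. The last term of~\eqref{eq:mu} is $(5v+5c+16)/(6\cdot2^{c+1})\le5v/24+7/8$. The left-hand side is at least $\kappa(t+3)/\e+v/4>\mu+0.9+v/4$. This is a contradiction.

If $g=2$, we first show that $M\ge v+2$. Otherwise we may take $\mu=v+2=t+1-c$. The last term of~\eqref{eq:mu} is then at most $(2c+\frac12)/2^{c+1}\le5/8$. On the other hand, minimizing over real $v$ gives
\[
\kappa\,\frac{t+4}{\e}\,4^{v/(t+2)}-v\ \ge\ \frac{t+2}{\ln4}\,\ln\frac{\kappa(t+4)\ln4}{t+2} .
\]
For $t=3$ the right-hand side exceeds $2.87$. With $\kappa$ replaced by $1$, it increases in $t$ and exceeds $2.65$ at $t=4$. Both values exceed $2+5/8$, contradicting~\eqref{eq:mu}.

Thus $t>M\ge t+1-c$, and so $c\ge2$. Apply Lemma~\ref{lem:upper}(c) with $i=v+2$. Here $t-i=c-1\le t-2$, and the length is
\[
m=w-\tfrac t2-3+c\ge\Bigl(\frac1\e-\frac1{16}\Bigr)(t+4)q^{c+1}\ge0.3(t+4)q^{c+1},
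\]
since $w\ge(t+4)q^{c+1}/\e$ and $q^{c+1}\ge8$. We obtain $(qm)^2/8\le\frac{t-2}2q^{2c+3}$, and hence $0.09(t+4)^2\le2(t-2)$. This contradicts $(t+4)^2\ge24(t-2)$.

\textbf{Case 2:} $y\ge1$. Now $w\ge\kappa R!^{1/R}2^{t+t/R}$. This gives $w\ge19R$ for $t\ge5$, and the bounds on $w$ in the table below for $t=3,4$. In particular $w\ge34$.

Suppose $M\ge2$. Apply Lemma~\ref{lem:upper}(c) with $i=2$. The length is $m=N+2t+1\ge w-\frac52\ge0.9w$, and~\eqref{eq:sigma} gives $m^2\le2(t-2)q^{2t+y}$. Since $w\ge(t+3)q^{t+y/2}/\e$, we get $0.81(t+3)^2\le2\e^2(t-2)$. This contradicts $(t+3)^2\ge20(t-2)$.

So $M\in\{0,1\}$. Define
\[
\eta=1-\frac{3R}{2w},\qquad\theta=\frac{N+2t+2}{w}=1+\frac{t-3g}{2w} .
\]
We use~\eqref{eq:two} with $\mu=M+1$. We also use Lemma~\ref{lem:upper}(b) with $\ell=2$ if $M=0$, and Lemma~\ref{lem:upper}(c) with $i=1$ if $M=1$. Together with~\eqref{eq:sigma}, these give
\[
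\eta\sigma w\le(M+1)q^{t+y},\qquad(\theta\sigma w)^2\le4(t-M)q^{2t+y}.
\]
Multiply the $(t-g)$-th power of the first inequality by the $g$-th power of the second. The result contains $(\sigma w)^R$ on the left and $q^{tR+ty}$ on the right. By~\eqref{eq:two}, both $q$ and $y$ cancel:
\begin{equation}\label{eq:product}
\eta^{t-g}\theta^{2g}\kappa^RR!\le(M+1)^{t-g}\bigl(4(t-M)\bigr)^g .
\end{equation}

For $t\ge5$ we have $\eta,\theta\ge0.9$, so~\eqref{eq:product} implies $0.45^RR!\le(t-1)^g$. This fails at $t=5$, where the left-hand side exceeds $5.9$ for $g=1$ and $18$ for $g=2$. Each increase of $t$ multiplies the left-hand side by more than $3$ and the right-hand side by less than $2$, so it fails for all $t\ge5$. For $t=3,4$, our assumption gives $M=0$ when $g=1$, and~\eqref{eq:product} fails as follows.
\[
\begin{array}{l|cccc}
(t,R)&(3,4)&(3,5)&(4,5)&(4,6)\\\hline
w\text{ is at least}&34&36&77&81\\
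\text{left-hand side is at least}&27&156&121&797\\
\text{right-hand side is at most}&12&144&16&576
\end{array}
\]
This completes the proof.
\end{proof}

\begin{lemma}\label{lem:large}
There is no $(t,R)$-violator with $R\ge t+2$.
\end{lemma}

\begin{proof}
Fix $t$, and take a violator with $R\ge t+2$ as small as possible. By Lemma~\ref{lem:small}, $R\ge t+3$. Pascal's rule gives the following identity, which also underlies the proof of~\cite[Lemma~9]{YS}:
\[
\cV_Q(n,R)=Q^2\cV_Q(n-2,R-1)+(Q-1)^R\Bigl[\binom{n-2}R-(Q-1)\binom{n-2}{R-1}\Bigr].
\]
If $n\le QR+1$, the bracket is not positive. Puncturing two independent columns then produces a $(t,R-1)$-violator, contrary to minimality. Hence
\[
n\ge QR+2 .
\]
We use Lemma~\ref{lem:lower} in the form
\begin{equation}\label{eq:qy}
q^y\le R!^{-1/t}\bigl((Q-1)w/Q^2\bigr)^{R/t}.
\end{equation}

Let $\ell=\lceil R/t\rceil\ge2$. Then $\ell\le N$, and $2R+1-(t+1)\ell\ge(\ell-2)(t-1)+1>0$, so Lemma~\ref{lem:upper}(b) applies. Put $z=(Q-1)n/Q^2\ge R/\kappa$. The length $m=N+(t+1)\ell$ satisfies $m-\ell+1\ge n-R\ge Qz$. Therefore
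\[
\frac{\bigl((q-1)Qz\bigr)^\ell}{\ell!}\le\cV_q(m,\ell)\le\frac t2\,q^y(qQ)^\ell .
\]
Since $w\le n$, inequality~\eqref{eq:qy} gives $q^y\le R!^{-1/t}z^{R/t}$. As $\ell\ge R/t$, we conclude that
\begin{equation}\label{eq:Phi}
\Phi(t,R):=\frac{2\,(R/\kappa)^{\ell-R/t}\,R!^{1/t}}{t\,2^\ell\,\ell!}\le\Bigl(\frac q{2(q-1)}\Bigr)^{\ell}.
\end{equation}
The right-hand side is $1$ for $q=2$, and at most $9/16$ for $q\ge3$.

The function $\Phi$ increases in $R$. Indeed, if $R<t\ell$, passing to $R+1$ multiplies $\Phi^t$ by at least $\kappa(R+1)/R$. If $R=t\ell$, it multiplies $\Phi$ by at least $(R+1)/(2\kappa(\ell+1))\ge7(3\ell+1)/(16(\ell+1))>1$.

For $t\ge7$, inequality~\eqref{eq:stirling} gives
\[
\Phi(t,t+3)\ge\frac{(t+3)(t+5)}{4\kappa t\,\e^{1+3/t}}>1,
\]
since the middle expression increases in $t$ and exceeds $1.01$ at $t=7$. For smaller $t$,
\begin{gather*}
\Phi(3,6)>0.74,\quad\Phi(4,7)>0.84,\quad\Phi(5,8)>0.94,\quad\Phi(6,9)>1.04,\\
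\Phi(3,10)>1.13,\quad\Phi(4,9)>1.26,\quad\Phi(5,10)>1.02 .
\end{gather*}
So~\eqref{eq:Phi} forces $q=2$, and $(t,R)$ is either $(5,8)$ or one of the seven pairs in the table below.

For these seven pairs, Lemma~\ref{lem:upper}(b) applies with $\ell=3$ and length $m=n-2R+3t+2$. Using $\cV_2(m,3)\ge\binom{m+1}3$ and~\eqref{eq:qy}, we obtain
\[
m^3-m\le3t\cdot2^{3t+3}\,R!^{-1/t}\bigl(w/(\kappa2^t)\bigr)^{R/t}.
\]
In each case $3/m\ge R/(tw)$ for all $n\ge2^tR+2$, so the ratio of the left-hand side to the right-hand side increases in $n$. At $n=2^tR+2$ this ratio already exceeds $1$:
\[
\begin{array}{l|ccccccc}
(t,R)&(3,6)&(3,7)&(3,8)&(3,9)&(4,7)&(4,8)&(5,9)\\\hline
m&49&55&61&67&114&128&289\\
w&48&55.5&63&70.5&111.5&127&286.5\\
\text{ratio exceeds}&1.03&1.15&1.22&1.26&1.18&1.36&1.62
\end{array}
\]

Finally, let $(t,R)=(5,8)$. Lemma~\ref{lem:upper}(b) with $\ell=2$ gives $(n-5)^2\le5\cdot2^{y+12}$. Since $n\ge258$, this forces $y\ge2$. By Lemma~\ref{lem:lower}, $n-5\ge0.99w\ge123\cdot2^{5y/8}$. Hence $2^{y/4}\le20480/123^2<\sqrt2$, a contradiction.
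\end{proof}

The next proof adapts the auxiliary-code argument of~\cite[Theorem~3.1]{EZ}. Our auxiliary code has distance $2$, which is too small for that theorem. We recover the missing dimensions from Lemma~\ref{lem:upper}(a).

\begin{lemma}\label{lem:one}
If $\cC$ is a $(t,t+1)$-violator and $R_t(\cC)=t+1$, then $M+1\le(t+1)/3$.
\end{lemma}

\begin{proof}
Here $r=c+t+3$, so there is a set $A$ of $t+2$ independent columns. Define a linear map $\pi:\langle A\rangle\to\F_q^2$ by distributing these columns as evenly as possible among $(1,0)$, $(0,1)$ and $(1,1)$. Its kernel $T$ has dimension $t$. Hence $T\subseteq\langle S\rangle$ for some set $S$ of at most $t+1$ independent columns.

Let $J=A\cap S$ and $i=\dim(T\cap\langle J\rangle)$. The space $T+\langle J\rangle$ has dimension $t+|J|-i$ and lies in $\langle A\rangle\cap\langle S\rangle$. So the nullity of $A\cup S$, which equals $\dim(\langle A\rangle\cap\langle S\rangle)-|J|$, is at least $t-i$. Thus
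\[
d_{t-i}(\cC)\le2t+3-|J| ,
\]
and in particular $i\ge1$.

We also have $\dim\pi(\langle J\rangle)=|J|-i\le\dim\langle S\rangle-t\le1$. So all columns in $J$ have the same non-zero image, and $i+1=|J|\le\lceil(t+2)/3\rceil$. This gives $i\le(t+1)/3$.

Apply Lemma~\ref{lem:punct} with $j=t-i$ and $b=2t+2-i$. It leaves a code of length $N+i+1$ and redundancy $c+1$. If $i\le M$, then Lemma~\ref{lem:upper}(a) gives $d_t(\cC)\le b+i+1=2t+3$, which is false. Hence $M+1\le i\le(t+1)/3$.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{th:main}
For every $[n,k]_q$ code $\cC$ and every $1\le t\le\min\{k,n-k\}$,
\[
d_t(\cC)\le2R_t(\cC)+1 .
\]
\end{theorem}

\begin{proof}
The case $t=1$ is classical, the case $t=2$ is Theorem~\ref{th:t2}, and the case $R_t(\cC)=t$ is Lemma~\ref{lem:Rt}. Any other counterexample is a $(t,R_t(\cC))$-violator, by~\eqref{eq:cover}. Lemma~\ref{lem:large} then forces $R_t(\cC)=t+1$, where Lemmas~\ref{lem:small} and~\ref{lem:one} contradict each other.
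\end{proof}

The bound is attained. The $[7,4]_2$ Hamming code has $(d_1,R_1)=(3,1)$ and $(d_2,R_2)=(5,2)$. For $t=3$, take the $[9,5]_2$ code whose parity-check columns are the vectors $a\otimes b$ with non-zero $a,b\in\F_2^2$. Each hyperplane of $\F_2^4$ contains three or five of these columns and is spanned by them, so $(d_3,R_3)=(7,3)$. For every $t$, the direct sum of $t$ repetition codes of length $2$ has $(d_t,R_t)=(2t,t)$.

\section{Asymptotic Results}\label{sec:asym}

We now turn to the leading factor. We apply Lemma~\ref{lem:ball} in about $\sqrt t$ rounds, puncturing between rounds as in~\cite{AMNT}. The radius used in each round is roughly proportional to the remaining redundancy. The redundancy therefore decays geometrically, which accounts for the term $1-\e^{-u}$ in the definition of $\gamma$.

\begin{theorem}\label{th:slope}
Let $\gamma=\max_{u>0}(1+1/u)(1-\e^{-u})=1.2984\ldots$. For every $[n,k]_q$ code $\cC$ and every $1\le t\le\min\{k,n-k\}$,
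\[
d_t(\cC)\le t+\Bigl(\gamma+\frac4{\sqrt t}\Bigr)R_t(\cC).
\]
\end{theorem}

\begin{proof}
For $t\le32$ we have $\gamma+4/\sqrt t>2$, and Theorem~\ref{th:main} applies. Let $t\ge33$, and write $R=R_t(\cC)$ and $L=t(r-R)/R$. By~\eqref{eq:singleton} we may assume $r>(\gamma+4/\sqrt t)R$, so that $L>4\sqrt t>22$. From~\eqref{eq:cover} and $\cV_Q(n,R)\le\binom nRQ^R\le(\e nQ/R)^R$ we get
\[
n\ge Rq^L/\e\ge10R(L+2)\ge10(r+t).
\]

Put $s=\lceil\sqrt t\rceil$, and write $t=j_1+\dots+j_s$ with $1\le j_i\le s$. We start from $\cC$. In round $i$ we apply Lemma~\ref{lem:punct} to the current code, with $j=j_i$ and with $b$ equal to its weight $d_{j_i}$. If $\rho_i$ is the redundancy after round $i$, and $\rho_0=r$, then
\begin{equation}\label{eq:total}
d_t(\cC)\le t+r-\rho_s .
\end{equation}

Before round $i$, the code has dimension at least $j_i$ and length $m\ge n-r-t\ge0.9n$. Let $\ell=\lfloor\rho_{i-1}/L\rfloor+1$. Then $\ell\le R/L+R/t+1\le R/9$, and $m\ge(j_i+2)\ell$. The function $(0.33R/\ell)^\ell$ increases on $1\le\ell\le R/9$, so
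\[
\cV_q(m,\ell)\ge\Bigl(\frac{(q-1)m}{\ell}\Bigr)^\ell\ge\frac q2\Bigl(\frac{0.33R}{\ell}\Bigr)^\ell q^{L\ell}\ge\frac{0.33R}2\,q^{\rho_{i-1}+1}>\frac{j_i}2\,q^{\rho_{i-1}+1}.
\]
By Lemma~\ref{lem:ball}(b), this code has $d_{j_i}\le(j_i+1)\ell$. Setting $\alpha_i=(j_i+1)/L<1$, we obtain
\[
\rho_i\ge\rho_{i-1}-(j_i+1)\ell+j_i\ge(1-\alpha_i)\rho_{i-1}-1 .
\]
Hence $\rho_s\ge r\prod_i(1-\alpha_i)-s$.

Let $u=t/L$. Then $r=(1+1/u)R$, $\sum_i\alpha_i=u(1+s/t)$, and $\alpha_i\le u(s+1)/t$. Since $1-\alpha\ge\e^{-\alpha}(1-\alpha^2)$ for $0\le\alpha\le1$,
\begin{align*}
1-\prod_i(1-\alpha_i)&\le1-\e^{-u(1+s/t)}\Bigl(1-\sum_i\alpha_i^2\Bigr)\\
&\le1-\e^{-u}+u\e^{-u}\,\frac st+u^2\e^{-u}\Bigl(1+\frac st\Bigr)\frac{s+1}t .
\end{align*}
Multiply by $1+1/u$, and use $(1+u)\e^{-u}\le1$ and $u(1+u)\e^{-u}\le1$. Together with~\eqref{eq:total} and $s\le sR/t$, this gives
\[
d_t(\cC)\le t+\Bigl(\gamma+\frac{2s+(1+s/t)(s+1)}t\Bigr)R .
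\]
Finally, $s\le\sqrt t+1$ and $s/t\le0.205$. So the numerator is at most $3.205\sqrt t+4.41$, which is less than $4\sqrt t$ for $t\ge33$.
\end{proof}

The direct sums of repetition codes above show that an additive term linear in $t$ cannot be avoided once the factor drops below $2$. We do not know whether $\gamma$ can be replaced by $1$, nor whether Theorem~\ref{th:main} can hold with equality for some $t\ge4$.

\begin{thebibliography}{9}
\bibitem{AMNT} G.~N. Alfarano, G.~Marino, A.~Neri, R.~Trombetti, A proof of the generalized packing--covering conjecture, arXiv:2609.34910 (2026).
\bibitem{CHLL} G.~Cohen, I.~Honkala, S.~Litsyn, A.~Lobstein, \emph{Covering Codes}, North-Holland, 1997.
\bibitem{EFS} D.~Elimelech, M.~Firer, M.~Schwartz, The generalized covering radii of linear codes, \emph{IEEE Trans. Inform. Theory} 67 (2021) 8070--8085.
\bibitem{EZ} I.~B. Essayag, A.~L. Zabokritskiy, Auxiliary codes and the generalized packing--covering conjecture, arXiv:2609.19098 (2026).
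\bibitem{Wei} V.~K. Wei, Generalized Hamming weights for linear codes, \emph{IEEE Trans. Inform. Theory} 37 (1991) 1412--1418.
\bibitem{YS} W.~Yu, M.~Schwartz, On the generalized packing and covering radii of codes, arXiv:2609.14477 (2026).
\end{thebibliography}

\end{document}
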